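# The codimension of Thurston's spine has order g/log g

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thurston's spine is the set of closed hyperbolic surfaces of genus $g$ whose systoles fill. We prove that its codimension in Teichmüller space lies between $(4a-o(1))g/\log g$ and $(8a+o(1))g/\log g$ in every genus, where $a=\log(1+\sqrt2)$. The part of the spine with systole at most $L$ has codimension asymptotic to $8ag/L$ whenever $L\to\infty$ and $L\le\log g$.

## 1. Introduction

A *systole* of a closed hyperbolic surface $X$ is a shortest closed geodesic, and $\operatorname{sys}X$ denotes its length. A set of closed geodesics *fills* if it cuts $X$ into discs. Thurston [Th] proposed the set $\mathcal P_g$ of surfaces whose systoles fill as a spine for Teichmüller space $\mathcal T_g$. Finding its dimension is an open problem [FB1, FB2, M1]. A closely related problem, raised in [APP], is to find the least number $\operatorname{Fill}(g)$ of systoles on a surface in $\mathcal P_g$.

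Throughout, $a=\log(1+\sqrt2)=\operatorname{arcsinh}1$.

### Previous results

- Fortier Bourque [FB2] proved $\liminf(\operatorname{codim}\mathcal P_g)/g\le1$. Mathieu [M1], building on [IM], proved $\operatorname{codim}\mathcal P_g<38g/\sqrt{\log g\,\log\log\log g}$ for infinitely many $g$.
- Using congruence covers, Mathieu [M2] recently proved $\operatorname{Fill}(g)<11.86\,g/\log g$ for infinitely many $g$. As he notes, the best upper bound valid in all genera was $2g$.
- Anderson, Parlier and Pettet [APP] proved $\operatorname{Fill}(g)\ge(\pi-o(1))g/\log g$. Gao, Wang and Wang [GWW] showed that a filling multi-geodesic has length at least $(8a-o(1))g$, which improves $\pi$ to $4a$.

Counting systoles does not bound the codimension from below, because their length functions can be dependent. The only growing lower bound I know of is the one of order $\log\log g$ implicit in Chen's work on the Morse index of $\operatorname{sys}$ [Ch].

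### New results

**Theorem A.** As $g\to\infty$ through all integers,
$$(4a-o(1))\frac g{\log g}\le \operatorname{codim}\mathcal P_g\le(8a+o(1))\frac g{\log g}.$$
Here $4a=3.525\ldots$ and $8a=7.050\ldots$. The same bounds hold for $\operatorname{Fill}(g)$ and for the least index of a critical point of $\operatorname{sys}$ on $\mathcal T_g$.

Put $\mathcal P_g(L)=\{X\in\mathcal P_g:\operatorname{sys}X\le L\}$.

**Theorem B.** Suppose $L=L(g)\to\infty$ and $L\le\log g$. Then each of the following equals $(8a+o(1))g/L$:

1. the codimension of $\mathcal P_g(L)$ in $\mathcal T_g$;
2. the least number of systoles on a surface in $\mathcal P_g(L)$;
3. the least index of a critical point of $\operatorname{sys}$ with value at most $L$.

All the upper bounds are new, as are the lower bounds on codimension. The other lower bounds can also be deduced from [GWW], using Carathéodory's theorem for the index.

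I do not determine the exact constant in Theorem A. The remaining factor of two is the one between the best bounds for the maximal systole that hold in every genus: $(1-o(1))\log g$ from below [Ca], and $2\log(4g-2)$ from above [Bu, Lemma 5.2.1].

Both theorems follow from the next two. The letters $c,C$ denote positive absolute constants that may change from line to line.

**Theorem 1.** Let $L\ge2$, and let $\mathcal C$ be a filling set of systoles of $X\in\mathcal P_g(L)$. Then at $X$,
$$\operatorname{rank}\{d\ell_\gamma:\gamma\in\mathcal C\}\ge\frac{8a(g-1)}L\Big(1-C\frac{\log L}L\Big).$$

**Theorem 2.** Fix $0<\varepsilon<1/10$. Let $m$ be a sufficiently large even integer, and let $g$ satisfy $2am\le(1-2\varepsilon)\log g$. Then some $X\in\mathcal P_g(2am)$ has at most $4g/m+4$ systoles. Up to scale, the differentials of their lengths satisfy exactly one linear relation at $X$, and all its coefficients are positive.

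Theorem 1 rests on the key idea of [Ch]. Twists in the complement of the subsurface filled by some curves annihilate their length differentials. After Dehn twisting about an auxiliary curve, such twists detect further differentials. We combine a corrected form of this idea with a sharp length inequality.

For Theorem 2 we build a cusped surface by switching in the style of Erdős and Sachs [ES], as Petri and Walker did for large systoles [PW]. We fill in the cusps and minimize lengths over a minimal filling set, in the spirit of [SS]. A stability estimate shows that no other curve becomes short. The extremal role of right-angled polygons goes back to [AH].

### Standard facts

Write $t_\gamma$ for the twist vector field of a simple closed geodesic $\gamma$.

**(F1)** [Wo; see also Ke] We have $t_\delta\ell_\gamma=-t_\gamma\ell_\delta$. If $\gamma,\mu$ are disjoint or equal and $\delta$ crosses both, then $t_\mu t_\gamma\ell_\delta>0$ everywhere.

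**(F2)** [Ri] If $\gamma,\delta$ are disjoint or equal, then $d\ell_\gamma(\nabla\ell_\delta)>0$, where $\nabla$ is the Weil–Petersson gradient.

**(F3)** [Ke] The total length of a filling set is a proper function on $\mathcal T_g$.

**(F4)** [Ak] The function $\operatorname{sys}$ is topologically Morse. A point is critical exactly when the length differentials of its systoles satisfy a relation with all coefficients positive. The index is then their rank.

**(F5)** A finite metric graph of length $\Lambda$ and Euler characteristic $-\rho\le-1$ has an embedded cycle of length at most $C\Lambda\log(\rho+1)/\rho$. This follows from [BS] by subdividing edges.

### Deduction of Theorems A and B

The set $\mathcal P_g(L)$ is a countable union of $\sigma$-compact sets on each of which the set of systoles is constant. Near a point where $k$ systoles have independent differentials, such a set lies in the submanifold of codimension $k-1$ where those $k$ lengths agree. By (F2) and (F4), the systoles at a critical point fill. So Theorem 1 gives all the lower bounds, taking $L=2\log(4g-2)$ for Theorem A.

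For the upper bounds, take the largest even $m$ with $2am\le(1-2\varepsilon)L$, where $L=\log g$ for Theorem A. Let $X$ be given by Theorem 2, with $k$ systoles. By (F4) it is critical of index $k-1$.

The coefficients of the unique relation have nonzero sum, so the $k-1$ differences $d\ell_\gamma-d\ell_{\gamma_0}$ are independent. Thus the locus where the $k$ lengths agree is, near $X$, a submanifold of codimension $k-1$. Near $X$ all other curves remain longer, so this submanifold lies in $\mathcal P_g(L)$. Finally, $k\le(8a/(1-2\varepsilon)+o(1))g/L$. Let $\varepsilon\to0$. ∎

## 2. An inequality at a corner

Put
$$\operatorname{gd}t=\arctan\sinh t,\qquad \lambda(\theta)=2a+\sqrt2\,(\theta-\pi/2).$$
Then $\operatorname{gd}a=\pi/4$ and $\lambda(\theta)+\lambda(\pi-\theta)=4a$.

Suppose a piecewise geodesic path in $\mathbb H^2$ turns left through an angle $\theta\in(0,\pi)$ at a vertex $v$. Let $\xi$ be an ideal point strictly to the left of the lines carrying both edges at $v$. Drop perpendiculars from $\xi$ to these lines. Let $p$ be the signed distance from the foot on the incoming line to $v$. Let $q$ be the signed distance from $v$ to the foot on the outgoing line. An edge from $v$ to $v'$ then has length
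$$q_v+p_{v'},\tag{2.1}$$
provided the same $\xi$ is used for both terms.

Take $\xi=\infty$ in the upper half-plane. Each edge runs from left to right on a semicircle $x_0+r(\tanh t+i\operatorname{sech}t)$, where $t$ is arclength. Its slope angle is $-\operatorname{gd}t$. If $r,r'$ are the incoming and outgoing radii, this gives
$$\theta=\operatorname{gd}p+\operatorname{gd}q,\qquad r'/r=\cosh q/\cosh p.\tag{2.2}$$
Put $z=\min\{1,|p-a|+|q-a|\}$.

**Lemma 2.1.** We have $p+q-\lambda(\theta)\ge cz^2$ and $|\theta-\pi/2|\le2z$. If $\theta\ge1/10$, then $p,q\ge-C$.

*Proof.* The last two claims are immediate from (2.2). For the first, consider the odd function $H(t)=t-\sqrt2\operatorname{gd}t$. Then
$$p+q-\lambda(\theta)=H(p)+H(q)-2H(a).$$
The derivative $H'=1-\sqrt2\operatorname{sech}t$ is negative on $[0,a)$ and positive on $(a,\infty)$, and $H''(a)>0$. This settles the case $p,q\ge0$.

If, say, $p<0$, then $q>|p|$ because $\theta>0$. Hence
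$$H(p)+H(q)=\int_{|p|}^qH'\ge\int_0^aH'=H(a).$$
So $p+q-\lambda(\theta)\ge-H(a)>0$. ∎

## 3. Proof of Theorem 1

### Admissible graphs

Call a graph $\Gamma\subset X$ *admissible* if it is built from the empty set by the following moves, without ever creating a complementary region that is a disc:

- add a simple closed geodesic disjoint from the current graph;
- add a geodesic arc whose endpoints lie on the current graph and whose interior is embedded in its complement.

We identify each region $Z$ with its metric completion. Its interior angles are at most $\pi$. So $Z$ is $\pi_1$-injective, and its universal cover is a closed convex subset of $\mathbb H^2$. Put $\rho(Z)=-\chi(Z)\ge0$. Each arc lowers $\sum_Z\rho(Z)$ by one, and closed geodesics do not change it.

**Lemma 3.1.** An admissible graph satisfies $\ell(\Gamma)\ge4a\big(2g-2-\sum_Z\rho(Z)\big)$.

*Proof.* We first show that each boundary component of a region has length at least $\sum\lambda(\theta)$, summed over the exterior angles at its corners. We may assume that it has a corner.

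Lift the region to a convex set $K$ so that the holonomy of this component is a dilation fixing $0$ and $\infty$. Then $K$ contains the imaginary axis, so $\infty$ lies weakly on the inner side of every edge.

No edge of the lifted component is vertical. Indeed, a support line $\operatorname{Re}w=s>0$ would give $K\subset\{\operatorname{Re}w\le0\}$ by invariance, which is absurd. The case $s<0$ is symmetric. If $s=0$, the component is the axis itself and has no corner.

We may therefore use $\xi=\infty$ at every corner. The numbers $p,q$ are periodic, so (2.1) and Lemma 2.1 give the claim. Summing, $2\ell(\Gamma)\ge\sum\lambda(\theta)$ over all corners of all regions.

Now consider an endpoint of a newly added arc. At a smooth boundary point it increases this sum by $\lambda(\theta)+\lambda(\pi-\theta)=4a$. At an existing corner it increases the sum by $\lambda(\pi)>4a$, since $\lambda$ is affine. So each arc contributes at least $8a$, and there are $2g-2-\sum\rho(Z)$ arcs. ∎

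**Lemma 3.2.** Let $Z$ be a non-annular region of an admissible graph, and let $\beta$ be a simple closed geodesic. Suppose no component of $\beta\cap\operatorname{int}Z$ can be added by a move. Then $i(\beta,\delta)=0$ for every simple closed curve $\delta\subset Z$.

*Proof.* Each component is an arc whose addition creates a disc. As $Z$ is not an annulus, the arc separates a disc from $Z$. These arcs are disjoint, so $\delta$ can be isotoped off all of them. ∎

### The twisting argument

**Lemma 3.3.** Let $\gamma,\mu,\delta$ be simple closed geodesics with $i(\gamma,\mu)=0$, and suppose $\delta$ crosses both $\gamma$ and $\mu$. Let $\delta_n$ be the $n$-th Dehn twist of $\delta$ about $\mu$. Then $t_{\delta_n}\ell_\gamma(X)=0$ for at most one $n$.

*Proof.* By (F1), the function $t_\gamma\ell_\delta$ is strictly increasing along the twist path of $\mu$ through $X$. The Dehn twist about $\mu$ fixes $\gamma$. So the values of this function at whole twists are the numbers $t_\gamma\ell_{\delta_n}(X)=-t_{\delta_n}\ell_\gamma(X)$. ∎

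This is the mechanism of [Ch, Lemma 4.4], with the added hypothesis $i(\gamma,\mu)=0$. Some additional hypothesis is needed there: at the minimum of $\ell_\alpha+\ell_\beta$ for a filling pair, adding $\beta$ to $\alpha$ does not increase the rank.

Now let $\mathcal C$ be as in Theorem 1, and put $s=\operatorname{sys}X$. Choose $k$ curves of $\mathcal C$ whose differentials form a basis of the span. Build an admissible graph $\Gamma$ inside their union, continuing until no move is possible. Then $\ell(\Gamma)\le ks$.

**Lemma 3.4.** Let $Z$ be a region of $\Gamma$ that is neither an annulus nor a pair of pants. Then $\rho(Z)$ subarcs of a single $\gamma\in\mathcal C$ can be added by moves so as to cut $Z$ into annuli.

*Proof.* Let $\delta$ be an essential simple closed curve in $Z$. By Lemma 3.2, $t_\delta$ annihilates the basis differentials. Hence $t_\delta\ell_\gamma(X)=0$ for every $\gamma\in\mathcal C$.

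Apply Lemma 3.3, noting that Dehn twists about curves in $Z$ preserve $Z$. For $\gamma\in\mathcal C$ and crossing simple closed curves $\mu,\delta\subset Z$, we obtain
$$i(\gamma,\mu)=0\ \Longrightarrow\ i(\gamma,\delta)=0.$$
Any two essential nonperipheral simple closed curves in $Z$ are both crossed by a third. So $\gamma$ crosses either all such curves or none of them. Since $\mathcal C$ fills, some $\gamma\in\mathcal C$ crosses all of them. In particular $\gamma$ is not contained in $Z$.

Add arcs of $\gamma\cap Z$ for as long as possible. Suppose a resulting subregion is not an annulus. By Lemma 3.2, all its essential simple closed curves are peripheral in $Z$. It then contains a pair of pants with three boundary curves peripheral in $Z$, which forces $Z$ to be a pair of pants. So all subregions are annuli, and exactly $\rho(Z)$ arcs were added. ∎

### Counting

We claim that every region $Z$ of $\Gamma$ satisfies
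$$\rho(Z)\le C\,\frac{\ell(\partial Z)}s\log(\rho(Z)+1).\tag{3.1}$$
Since $\ell(\partial Z)\ge s$, this is clear for annuli and pairs of pants. Otherwise, consider the graph formed by $\partial Z$ and the arcs of Lemma 3.4. It has Euler characteristic $-\rho(Z)$ and length at most $2\ell(\partial Z)$. Its embedded cycles are essential, because a disc cannot contain a $\pi_1$-injective annulus. So they have length at least $s$, and (F5) gives (3.1).

Call $Z$ *large* if $\rho(Z)>L^2$. Since $\sum\ell(\partial Z)\le2ks$, inequality (3.1) shows that the other regions have total $\rho$ at most $Ck\log L$.

There are at most $(2g-2)/L^2$ large regions. Cut each into annuli using Lemma 3.4, at a cost in length of at most $L$ per region. Lemma 3.1, applied to the resulting graph, gives
$$kL+\frac{2g-2}L\ge4a\,(2g-2-Ck\log L).$$
Thus $k(L+C\log L)\ge(2g-2)(4a-1/L)$, which proves Theorem 1. ∎

## 4. Stability of large right-angled polygons

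For a compact convex hyperbolic polygon $P$ with exterior angles $\theta_v$, define its *deficit*
$$D(P)=\ell(\partial P)-\sum_v\lambda(\theta_v).$$
Orient $\partial P$ counterclockwise. Call $v$ *sharp* if $\theta_v\ge1/10$.

**Lemma 4.1.** Let $I$ be a block of consecutive vertices. Suppose at least $2M+64$ sharp vertices lie outside $I$, where $M\ge2$. Then there is an ideal point $\xi$, strictly to the left of all edges incident with $I$, for which
$$D(P)\ge c\sum_{v\in I}z_v^2-C\frac{\log M}M.$$

*Proof.* Partition the vertices into consecutive blocks $J_2\supset I$, $K$, $J_1$, $K'$. Arrange that $K$ and $K'$ each have exactly $M$ sharp vertices, and that each $J_i$ has at least $32$.

Discard the edges joining two vertices of $J_i$, and intersect the inner half-planes of the remaining edges. The result contains $P$. If its area were finite, it would be a polygon whose vertices are those of $P$ outside $J_i$ and one more, possibly ideal. By Gauss–Bonnet its area would be at most $\operatorname{area}P-3.2+\pi$, which is impossible. So it has an arc at infinity. Choose $\xi_i$ in the interior of that arc, and set $\xi=\xi_1$.

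Choose one sharp *cut vertex* in each of $K$ and $K'$, uniformly at random. They divide $\partial P$ into two paths. Use $\xi_1$ for the edges of the path through $J_2$, and $\xi_2$ for the other path. By (2.1),
$$D(P)=\sum_v\big(p_v+q_v-\lambda(\theta_v)\big),$$
where each of $p_v,q_v$ is computed from the ideal point assigned to its edge.

Write $z^{(i)}$ for $z$ computed from $\xi_i$. By Lemma 2.1, a vertex with both edges assigned $\xi_i$ contributes at least $c(z^{(i)})^2$. A cut vertex contributes at least $-C(z^{(1)}+z^{(2)})$. To see this, use the triangle inequality if both $z^{(i)}<1$, and use $p,q\ge-C$ otherwise.

The expected contribution of the $j$-th sharp vertex of $K$, counted from $J_2$, is therefore at least
$$\frac{c(M-j)(z^{(1)})^2-Cz^{(1)}+c(j-1)(z^{(2)})^2-Cz^{(2)}}M\ge-\frac CM\Big(\frac1{M-j+1}+\frac1j\Big).$$
The same holds in $K'$. Summing over the vertices proves the lemma. ∎

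Consider the region of the upper half-plane above the unit semicircles centred at the points of $\sqrt2\,\mathbb Z$. It is convex, with right angles and sides of length $2a$. Its quotient $P_n^*$ by translation through $n\sqrt2$ is the regular right-angled $n$-gon with one cusp. Denote its distance by $d^*$.

For an $n$-gon $P$, let $x\mapsto x^*$ be a homeomorphism $\partial P\to\partial P_n^*$ that maps each edge affinely to an edge.

**Proposition 4.2.**

(a) For large $n$, every compact convex $n$-gon satisfies $D(P)\ge-C(\log n)/n$.

(b) Given $\varepsilon>0$, the following holds for all sufficiently small $\eta>0$. If $D(P)\le\eta$ and $(\log n)/n\le\eta$, then
$$\min\{d^*(x^*,y^*),\,2\log(1/\eta)\}\le(1+\varepsilon)\,d(x,y)\qquad\text{for all }x,y\in\partial P.$$

*Proof.* We have $\lambda(\theta_v)<4$ at every vertex, and $\lambda(\theta_v)<-0.3$ at vertices that are not sharp. So if fewer than $n/20$ vertices are sharp, then $D(P)>n/20$. Otherwise Lemma 4.1 applies with $I$ any single vertex and $M\ge cn$. This proves (a).

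Under the hypotheses of (b), the same argument gives $|\theta_v-\pi/2|\le C\sqrt\eta$ for every $v$. In particular every vertex is sharp.

After possibly exchanging $x$ and $y$, choose consecutive edges $e_0,\dots,e_j$ with $x\in e_0$, $y\in e_j$ and $j\le n/2$. Apply Lemma 4.1 to the set $I$ of their endpoints. It gives
$$\sum_{v\in I}z_v^2\le C\eta.\tag{4.1}$$
In particular these edges have length $2a+O(\sqrt\eta)$.

Put $\xi=\infty$, and let $r_i$ be the radius of the semicircle carrying $e_i$. The points of $e_i$ have height at most $r_i$. Its horizontal extent is $(\sqrt2+O(\sqrt\eta))r_i\ge r_i$.

Let $h=\min\{j,1/\eta\}$. By (2.2), (4.1) and Cauchy–Schwarz, we have $r_i\ge cr_0$ and $r_{j-i}\ge cr_j$ for $i\le h$. The edges all run from left to right, so
$$|\operatorname{Re}x-\operatorname{Re}y|\ge c(h-2)\max\{r_0,r_j\}.$$
The formula $\sinh(d(x,y)/2)=|x-y|/(2\sqrt{\operatorname{Im}x\operatorname{Im}y})$ now gives $d(x,y)\ge2\log h-C$ for $h\ge3$. In the model it gives $d^*(x^*,y^*)\le2\log j+C$. This proves (b) when $j$ and $1/\eta$ exceed some $j_0(\varepsilon)$.

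For $j\le j_0$, the lengths and angles of the chain $e_0,\dots,e_j$ converge, as $\eta\to0$, to those of the corresponding chain in the universal cover of $P_n^*$. The ratio of corresponding distances tends uniformly to $1$. This is clear for $j=0$ and follows from the law of cosines for $j=1$. For $j\ge2$ it holds because the model distance is bounded below. Since $d^*$ is at most the distance in the universal cover, (b) follows. ∎

## 5. A graph in every genus

Fix $\varepsilon,m,g$ as in Theorem 2. Asymptotic notation refers to $m\to\infty$, uniformly in $g$. Choose $f$ with $m\le f<2m$ such that $m$ divides
$$N=2g-2+f.$$
Both $f$ and $N$ are even. Put
$$R=(1+\varepsilon)2am\le(1-\varepsilon)\log N,\qquad n_0=\lceil N^{2/3}\rceil.$$

### Words

Let $Q$ be the regular ideal quadrilateral, with sides labelled cyclically by the *colours* $1,2,3,4\in\mathbb Z/4$. Its centre is at distance $a$ from each side, and opposite sides are at distance $2a$. For a word $w=c_1\cdots c_r$ in the colours, put
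$$b(w)=\inf\Big\{\sum_{i=1}^rd(x_i,x_{i+1}):x_i\text{ on side }c_i,\ x_{r+1}=x_1\Big\}.$$
We call a word

- *reduced* if consecutive letters differ;
- *facial* if all its letters lie in one pair $\{i,i+1\}$;
- *short* if $b(w)\le R$ and $r<n_0$.

Facial words have $b(w)=0$. Shortness is preserved by cyclic rotation and, by the triangle inequality, by deleting letters.

Fix a compact core $Q_0\subset Q$ by removing four small disjoint cusp neighbourhoods.

**Lemma 5.1.** There are $o(N)$ short reduced words.

*Proof.* At most $8n_0$ of them are facial. For any other, choose a closed polygon $x_1,\dots,x_r$ as above, of length at most $R+1$. It passes through a point $y\in Q_0$, say after length $s$ measured from $x_1$. Split $w=w'w''$ at that point.

Let $\sigma_w$ denote the product of the reflections in the sides listed by $w$. Unfolding the polygon gives
$$d(x_1,\sigma_{w'}y)\le s,\qquad d(x_1,\sigma_{w''}^{-1}y)\le R+1-s.$$
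The point $x_1\in Q$ is within $R+1$ of $Q_0$, so it lies in one of $O(R)$ fixed unit balls. There are $O(R)$ values of $\lceil s\rceil$.

Distinct reduced words move the centre of $Q$ to points at least $2a$ apart. Given the ball and $\lceil s\rceil$, an area count therefore leaves $O(e^s)$ choices for $w'$ and $O(e^{R-s})$ for $w''$. The total is $O(R^2e^R)=o(N)$. ∎

### Matchings

Take $N/m$ *red circles*, each a cycle of $m$ edges coloured alternately $1,3$. Take $N/m$ *blue circles*, coloured alternately $2,4$. Call their vertices *points*, and label the points of each circle alternately even and odd.

A partial matching between red and blue points of the same parity defines a graph $G$: identify each matched pair to a single vertex, called a *crossing*. This graph is bipartite and properly edge-coloured. A walk is determined by its starting vertex and its word, and it has no backtracking exactly when the word is reduced. A *face of type $i$* is a cycle coloured alternately $i,i+1$.

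**Proposition 5.2.** Some perfect matching gives a connected graph $G$ with the following properties.

- **(A)** Every nontrivial cyclically reduced closed walk with a short word goes once around a circle.
- **(B)** There are exactly $f$ faces.
- **(C)** The edges of any one circle lie on at most $244$ faces.

The empty matching satisfies (A). Call two distinct vertices *far* if no walk with a short reduced word joins them. Call them *very far* if, in addition, no reduced facial walk of at most $N/40$ edges joins them. By Lemma 5.1, all but $N/5+o(N)$ vertices are very far from any given vertex.

We use two operations. In both, $x,u$ are red points and $y,v$ are blue points, all of the same parity.

- **Join.** If $x,y$ are unmatched and far, match them.
- **Switch.** Let $x,y$ be both unmatched, or matched to each other. Let $uv$ be a crossing far from both. Rematch the four points as $xv$ and $uy$.

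**Lemma 5.3.** Both operations preserve (A). Suppose moreover that $x,y$ are unmatched and that "far" is strengthened to "very far". Then every new face either has more than $N/40$ edges or is at least as long as an old face through $uv$.

*Proof.* Suppose a closed walk in the new graph violates (A). Cut it wherever it changes between red and blue at a new crossing. There is at least one cut, since otherwise the walk already existed. The pieces are reduced walks in the old graph, and their words are short.

Call a piece *closed* if its ends are the same vertex of the old graph. By (A), a closed piece has the form $\tau\gamma\tau^{-1}$, where $\gamma$ goes once around a circle. In particular it begins and ends at the same red or blue point. There cannot be two closed pieces. Two circles would force $2(m-1)$ passages between opposite sides of $Q$, giving $b\ge4a(m-1)>R$.

For a join, farness makes every piece closed, and the pieces are based alternately at $x$ and $y$. This is a contradiction.

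For a switch, farness makes the pieces alternate between those with both ends in $\{u,v\}$ and those with both ends in $\{x,y\}$. Pieces of the first kind are closed, so there is exactly one piece of each kind. The first begins and ends at the same point. The second therefore begins and ends at that point's new partner, so it is also closed. This is again a contradiction.

Now cut a new face in the same way. For a join we get a facial walk from $x$ to $y$, which has more than $N/40$ edges. For a switch, some piece starts at $uv$. Either it ends in $\{x,y\}$ and has more than $N/40$ edges, or it returns to $uv$ and traverses an old face. ∎

*Proof of Proposition 5.2.*

**Step 1: plant faces.** We build $\lceil f/3\rceil$ *gadgets* on disjoint sets of circles. To build one, join an even red point to an even blue point, both on unused circles. Call this crossing the *centre*.

For $i=1,2,3$ in turn, take the maximal path through the centre with colours $i,i+1$. It has at most three edges. Prolong it at one end, by repeatedly joining its endpoint to a point on an unused circle, until it has $2n_0$ edges. Its ends are now an unmatched red point and an unmatched blue point of the same parity. Their graph distance is at least $n_0$, because each new circle was attached at a single point. Join them. This creates a *planted* face of type $i$.

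All these joins are between far points, so (A) holds. The only edges with both ends matched are those of the planted faces. Within a gadget, the type 2 face shares one edge with each of the other two, and any further cycle in their union uses at least three colours. So there are no other faces. We have used $O(mn_0)=o(N/m)$ circles, and the planted faces contain $o(N)$ vertices.

**Step 2: complete the matching.** We maintain (A), the planted faces, and the condition that every other face has more than $N/40$ edges.

If the matching is not perfect, choose unmatched points $x$ (red) and $y$ (blue) of the same parity. There are $N/2$ blue points of this parity. At most $2N/5+o(N)$ of them lie on a planted face or fail to be very far from both $x$ and $y$. Let $v$ be any other one. If $v$ is unmatched, join it to $x$. Otherwise switch $x,y$ with the crossing at $v$.

The matching grows, and Lemma 5.3 preserves our conditions. Eventually the matching is perfect. The face lengths then sum to $4N$, so there are at most $160$ unplanted faces.

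**Step 3: connect the graph.** Let $\pi_i$ be the bijection from even to odd vertices given by the edges of colour $i$. Faces of type $i$ correspond to cycles of $\pi_{i+1}^{-1}\pi_i$. Switching two even crossings composes $\pi_2$ and $\pi_4$ with their transposition. So, for each type, the switch merges the faces through the two crossings if they are different. If they are the same face, it splits that face at the two crossings.

Each component contains a face of type 4, which is unplanted and hence long. So it has an even vertex on no planted face. Switching two such vertices in different components merges four pairs of unplanted faces, and merges the two components. Repeat until $G$ is connected.

**Step 4: adjust the number of faces.** The number $F$ of faces now satisfies $f\le F\le f+162$. Attaching discs to the faces gives a closed surface, which is orientable because $G$ is bipartite. Its Euler characteristic is $F-N$, so $F$ is even. It suffices to lower $F$ by two, at most $81$ times. For large $m$ there are at least $81$ gadgets.

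Take the centre of an intact gadget and the type 4 face through it. Choose an even vertex in the middle half of this face, measured from the centre. Require it to be far from the centre and on no face of an intact gadget. Switch it with the centre. This merges three pairs of faces and splits one face, so $F$ drops by two. The faces of the other intact gadgets are unchanged.

Each part of the split face has at least a quarter of its length. So all type 4 faces keep at least $4^{-81}N/40$ edges. Only $o(N)$ vertices are excluded, so the choice is always possible.

At the end, at most $160+81$ faces do not belong to intact gadgets. Each circle has edges on at most three faces of intact gadgets. This gives (C). ∎

## 6. Proof of Theorem 2

### The cusped surface

Take a copy of $Q$ for each vertex of $G$. For each edge of colour $i$, glue the corresponding two copies along side $i$ by the identity. This gives a connected, orientable, complete hyperbolic surface $Y$ with $f$ cusps.

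Embed $G$ in $Y$ using the perpendiculars from the centres to the sides. The $k=2N/m\le4g/m+4$ circles become simple closed geodesics of length $2am$. A face with $n$ edges bounds a copy of $P_n^*$, and $n\ge n_0$ by (A).

**Every closed geodesic of $Y$ of length at most $R$ is a circle.** Indeed, the sides it crosses give a cyclically reduced closed walk in $G$. Folding the geodesic into $Q$ shows that its word has $b\le R$. The folded curve meets $Q_0$, so it stays within $R/2$ of $Q_0$. There, distinct sides are at least $ce^{-R/2}$ apart. So the word has at most $CRe^{R/2}<n_0$ letters, and (A) applies.

### The closed surface

Filling the cusps gives a closed Riemann surface $S$ of Euler characteristic $f-N=2-2g$. Let $\mathcal C$ be the set of circles in $S$.

Consider a subsurface that is a union of faces, with $n_1,n_2,\dots$ sides, and that has $j_+$ convex and $j_-$ reflex corners. Counting cells gives
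$$\chi-\frac{j_+-j_-}4=\sum_i\Big(1-\frac{n_i}4\Big)<0.$$
Hence the circles bound no disc, annulus or bigon. They are therefore essential, pairwise non-isotopic and in minimal position.

Among any three circles, two are both red or both blue, and so are disjoint. Under these conditions the configuration is unique up to ambient isotopy [FM, Lemma 2.9]. Thus, in every hyperbolic metric on $S$, the geodesic representatives form a copy of $G$ and cut $S$ into $f$ convex polygons.

**At any point of $\mathcal T_g$, a nonzero relation $\sum_{\gamma\in\mathcal C} w_\gamma\,d\ell_\gamma=0$ with all $w_\gamma\ge0$ has all $w_\gamma>0$.**

To prove this, fix $\gamma_0\in\mathcal C$. By (C), its $m>244$ edges give $m$ edges of the dual graph on at most $244$ vertices. They contain a cycle. This yields a simple closed curve $\delta$ that crosses only edges of $\gamma_0$, each at most once.

If $\delta$ bounded a disc, that disc would contain an endpoint of a crossed edge. It would then contain the whole of the other circle through that vertex, which is impossible. So $\delta$ is essential. By (F2), $d\ell_\gamma(\nabla\ell_\delta)>0$ for all $\gamma\ne\gamma_0$. This rules out $w_{\gamma_0}=0$.

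By (F3), the function $\max_{\gamma\in\mathcal C}\ell_\gamma$ attains its minimum at some $X\in\mathcal T_g$. At $X$, zero lies in the convex hull of the differentials of the longest circles, since otherwise some direction would shorten all of them. By the statement just proved, all circles have the same length on $X$, and there is a relation with all coefficients positive.

This relation is unique up to scale. Otherwise, subtracting a multiple of a second relation would give a nonzero nonnegative relation with a zero coefficient.

By the Schwarz lemma, the inclusion $Y\to S$ does not increase hyperbolic lengths. So every circle has length at most $2am$ on $S$, and by minimality also on $X$.

### The circles are the only systoles

The four corners at a vertex of $G\subset X$ contribute exactly $8a$ to $\sum\lambda(\theta)$. Summing over the $f$ polygons gives
$$\sum_PD(P)=2\sum_{\gamma\in\mathcal C}\ell_\gamma(X)-8aN\le4akm-8aN=0.$$
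By Proposition 4.2(a), each polygon therefore satisfies
$$D(P)\le Cf\,\frac{\log n_0}{n_0}\le\eta:=N^{-3/5}.$$
So Proposition 4.2(b) applies to every polygon, and $2\log(1/\eta)>R$.

Suppose $\alpha$ is a closed geodesic of $X$, not contained in $G$, of length at most $2am$. Cut it into chords of the polygons. Map $G\subset X$ to $G\subset Y$ affinely on each edge. Replace each chord $xy$ by a shortest path from $x^*$ to $y^*$ in the corresponding cusped polygon.

Since $(1+\varepsilon)d(x,y)\le R<2\log(1/\eta)$, Proposition 4.2(b) gives $d^*(x^*,y^*)\le(1+\varepsilon)d(x,y)$. We obtain a closed curve $\alpha^*\subset Y$ of length at most $R$.

The filled faces are discs, so $\alpha^*$ is homotopic to $\alpha$ in $S$. It is therefore neither trivial nor peripheral in $Y$. Its geodesic representative in $Y$ has length at most $R$, so it is a circle. Then $\alpha$ is homotopic to a circle, a contradiction.

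Thus the systoles of $X$ are exactly the $k$ circles. They fill, and their differentials satisfy a unique relation, whose coefficients are positive. This proves Theorem 2. ∎
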